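\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{Isomorphisms between the two K3 surfaces of a Verra fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

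\begin{abstract}
A Verra fourfold determines two K3 surfaces of degree $2$, each with a Brauer class. For every smooth Verra fourfold on which both classes vanish, we decide whether the surfaces are isomorphic. The answer is a Pell equation in Picard rank two and a congruence in higher rank. This corrects and completes a theorem of Kapustka, Kapustka and Moschetti. For non-trivial Brauer classes we prove the sharp bound of three moduli for derived equivalent pairs, and outside a countable set we decide which of them are isomorphic.
\end{abstract}
\maketitle

\section{Introduction}

Write $\bL$ for the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}/\bC)$. Two smooth projective varieties are \emph{$\bL$-equivalent} if a power of $\bL$ annihilates the difference of their classes. They are \emph{$\bD$-equivalent} if their bounded derived categories are equivalent. After Borisov's work on Calabi--Yau threefolds \cite{Bor}, pairs of K3 surfaces with both properties were found in \cite{KS,HL,IMOU,SZ}. Such a pair has different classes in the Grothendieck ring exactly when the surfaces are not isomorphic \cite{LL}. Each construction therefore raises an isomorphism problem. We study this problem for the following one.

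\begin{defn}
A Verra fourfold $V$ is a smooth double cover $w^2=F(x,y)$ of $\bP^2\times\bP^2$, where $F$ has bidegree $(2,2)$.
\end{defn}

The projections $\pi_1,\pi_2\colon V\to\bP^2$ are quadric surface fibrations which degenerate over sextics $C_1,C_2$. Let $S_i$ be the minimal resolution of the double plane branched along $C_i$. It is a K3 surface, and the lines in the fibres of $\pi_i$ give it a Brauer class $\alpha_i$. The two surfaces have the same Picard rank $\rho$. If both Brauer classes vanish, they are $\bD$-equivalent. If moreover the sextics are smooth, then
\[
\bigl([S_1]-[S_2]\bigr)\cdot\bL=0
\]
by Kuznetsov and Shinder \cite[Section 2.6.2]{KS}, who asked for examples with $S_1\not\cong S_2$.

The main result of Kapustka, Kapustka and Moschetti \cite[Theorem 3.5, Corollary 3.6]{KKM} asserts that $S_1\not\cong S_2$ for the very general member of every $18$-dimensional family with trivial Brauer classes. We shall see that this holds for most such families but fails for infinitely many, including the explicit family of \cite[Section 4]{KKM}. We replace it by a necessary and sufficient condition, valid in every Picard rank and without any generality assumption.

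Let $h_i$ be the pull-back of a line by $\pi_i$. For a Hodge class $z\in H^4(V,\bZ)$ put
\[
n(z)=2z^2-2(z\cdot h_1^2)(z\cdot h_2^2)-(z\cdot h_1h_2)^2 .
\]
Call $z$ \emph{odd} if $z\cdot h_1^2$ and $z\cdot h_2^2$ are both odd. Odd classes exist exactly when both Brauer classes vanish. In that case let $n$ be the least value of $n(z)$ on them; it is positive and congruent to $2$ or $3$ modulo $4$.

The integral Hodge classes orthogonal to $h_1^2,h_1h_2,h_2^2$ form an even positive definite lattice $A$ of rank $\rho-1$, with quadratic form $Q(v)=v^2/2$. For $\rho\ge2$ let $m$ be the product of the odd primes which divide all values of $Q$. Say that $Q$ is \emph{two-valued} if it takes only the values $0$ and $n$ modulo $4$ (for $n$ odd), or modulo $8$ (for $n$ even). Put
\[
\mu=\begin{cases}16m&\text{if $Q$ is two-valued,}\\ m&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:main}
Let $V$ be any Verra fourfold with $\alpha_1$ and $\alpha_2$ trivial. Then $\rho\geq 2$. Consider the two equations
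\begin{equation}\label{eq:pell}
x^2-ny^2=2,\qquad x^2-ny^2=-2 .
\end{equation}
\begin{enumerate}
\item If $\rho=2$, then $\Pic(S_i)\cong\langle2\rangle\oplus\langle-2n\rangle$, and $S_1\cong S_2$ if and only if one of the equations has an integer solution.
\item If $\rho\geq3$, then $S_1\cong S_2$ if and only if one of the equations has a solution modulo $\mu$.
\end{enumerate}
\end{thm}

Together with an existence result for Verra fourfolds with given periods, this yields the following.

\begin{cor}\label{cor:families}
\leavevmode
\begin{enumerate}
\item For every $n\ge6$ with $n\equiv2,3\pmod4$ there is an $18$-dimensional family with trivial Brauer classes whose very general member has smooth sextics, $\rho=2$ and invariant $n$. For this member $S_1\not\cong S_2$ when $n$ lies in a set of relative density one, beginning with $10,15,26,30$. For infinitely many other $n$, beginning with $6,7,11,14$, all members have $S_1\cong S_2$.
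\item Every smooth member of the family $\sF$ of \cite[Section 4]{KKM} has $S_1\cong S_2$.
\item Verra fourfolds with trivial Brauer classes and $S_1\not\cong S_2$ exist in Picard rank $\rho$ if and only if $2\le\rho\le11$.
\end{enumerate}
\end{cor}

So the examples requested by Kuznetsov and Shinder do exist, although $\sF$ contains none. Since (2) contradicts \cite[Proposition 4.1]{KKM}, we also prove it by a direct geometric construction.

Next we drop the hypothesis on the Brauer classes. Recall that $S_1$ and $S_2$ are $\bD$-equivalent exactly when there is a Hodge isometry $\psi\colon T_1\to T_2$ of their transcendental lattices. Both lattices span the transcendental part $T$ of $H^4(V,\bQ)$, so $\psi$ is an automorphism of $T$.

\begin{thm}\label{thm:twisted}
If exactly one of $\alpha_1,\alpha_2$ is trivial, then $S_1$ and $S_2$ are not $\bD$-equivalent. If neither is trivial and $\psi\colon T_1\to T_2$ is a Hodge isometry, then one of the following holds.
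\begin{enumerate}
\item[(a)] $\psi$ has finite order $k$ with $\varphi(k)\geq4$, and $\rho\geq4$. In this case $S_1\cong S_2$ if and only if $m\notin\{5,13\}$.
\item[(b)] $\psi$ is a root of a primitive irreducible polynomial $2t^{22-\rho}+\dots+2\in\bZ[t]$ with all its roots on the unit circle. This happens for at most countably many $V$.
\end{enumerate}
The fourfolds in (a) have at most three moduli. There are three-dimensional families of them with $S_1\cong S_2$, and others with $S_1\not\cong S_2$.
\end{thm}

Only in case (b) do we lack a closed criterion; see the end of Section \ref{sec:twisted}.

Pell equations of this kind go back to Madonna and Nikulin \cite{MN,N2}, who compared a general K3 surface of Picard rank two with its moduli spaces of sheaves. Theorem \ref{thm:main}(1) is the counterpart of their results. The use of spinor norms in higher rank is the method of Eichler and Kneser, as developed by Miranda and Morrison \cite{MM}. Special Verra fourfolds have recently been studied in \cite{JMM,GvG,Sta}, with emphasis on their Fourier--Mukai partners and birational geometry. The number $4n(z)$ is the marked discriminant of Staglian\`o \cite{Sta}.

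\medskip
\textbf{Plan of the paper.} Section \ref{sec:background} lists the results that we quote. In Section \ref{sec:K3} we place the two K3 lattices in one rational space and prove Theorem \ref{thm:main}. Section \ref{sec:families} constructs the families and proves Corollary \ref{cor:families}. Section \ref{sec:twisted} proves Theorem \ref{thm:twisted}.

\section{Background and notations}\label{sec:background}

\textbf{Lattices.} Lattices over $\bZ$ or $\bZ_p$ are non-degenerate, and even unless stated otherwise. We write $q(v)=v^2/2$, $K_p=K\otimes\bZ_p$ and $\sD(K)=K^\vee/K$. The isometries of $K$ acting trivially on $\sD(K)$ form a group $O^\#(K)$. If $K$ is primitive in a unimodular lattice $L$, then $\sD(K)$ is anti-isometric to $\sD(K^\perp)$, and $O^\#(K)$ is the group of isometries of $L$ fixing $K^\perp$ pointwise \cite{N1}.

Call a finite abelian group \emph{doubled} if it has the form $\Gamma\times\Gamma$. The normal form of the alternating form $v\cdot jv'$ gives the following remark.
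\begin{enumerate}
\item[(L1)] If $K$ has a module automorphism $j$ whose adjoint is $-j$, then $K$ has even rank and $\sD(K)$ is doubled.
\end{enumerate}

\medskip
\textbf{Spinor norms.} Let $s_v(u)=u-(u\cdot v)v/q(v)$ be the reflection in $v$. The spinor norm $\theta$ takes values modulo squares and is normalized by $\theta(s_v)=q(v)$. We use three classical facts.
\begin{enumerate}
\item[(L2)] Let $L$ be the K3 lattice. Every isometry between primitive sublattices of $L_p$ extends to $L_p$. The group $O(L_p)$ is generated by reflections $s_v$ with $v\in L_p$ and $q(v)$ a unit, so its spinor norms are units \cite[\S4]{Kn}.
\item[(L3)] If $\det(1+g)\neq0$, then $\theta(g)=\det\bigl((1+g)/2\bigr)$ \cite{Za}.
\item[(L4)] Let $N$ be an indefinite rational quadratic space of dimension at least $3$. Then $\theta$ maps $SO(N)$ onto $\bQ^\times/\bQ^{\times2}$. Its kernel is dense in the restricted product, over all primes $p$, of the kernels of $\theta$ on $SO(N\otimes\bQ_p)$ \cite[101:8, 104:4]{OM}.
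\end{enumerate}

\medskip
\textbf{K3 surfaces.} We refer to \cite[Chapters 3, 6, 7, 16]{Huy}. Two projective K3 surfaces are $\bD$-equivalent if and only if their transcendental lattices are Hodge isometric. They are isomorphic if and only if some such isometry extends to $H^2(-,\bZ)$. The Hodge endomorphisms of the rational transcendental space form a number field, on which taking adjoints is complex conjugation in every embedding. The Hodge isometries of the transcendental lattice form a finite cyclic group.

\medskip
\textbf{Verra fourfolds.} Write $F=y^tG(x)y$, with $G$ a symmetric $3\times3$ matrix of quadrics, so that $C_1=\{\det G=0\}$. Since $V$ is smooth, $G$ vanishes nowhere, and the singularities of $C_1$ are nodes, at the points where $G$ has rank one \cite[Chapitre I]{B1}. Let $H_i\in\Pic(S_i)$ be the pull-back of a line.

The space $H^2(V,\bQ)$ is spanned by $h_1,h_2$. The group $H^4(V,\bZ)$ is an odd unimodular lattice of rank $24$ with $h^{3,1}=1$. The sublattice $\Pi=\langle h_1^2,h_2^2,h_1h_2\rangle\cong U(2)\oplus\langle2\rangle$ is primitive; see \cite[Lemma 5.1]{JMM} or \cite[Section 5]{Sta}. We write $\Lambda=\Lambda(V)$ for $\Pi^\perp$ \emph{with the sign of the form reversed}. Thus $A\subset\Lambda$ and $Q=-q|_A$. The group $\sD(\Lambda)\cong(\bZ/2)^3$ has a basis $\varepsilon_1,\varepsilon_2,\lambda$ glued to $h_1^2/2$, $h_2^2/2$, $h_1h_2/2$. Modulo $\bZ$ we have $\varepsilon_1\cdot\varepsilon_2=\lambda\cdot\lambda=\frac12$, and the other products vanish.

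The class $\alpha_i$ is the class over $\bC(S_i)$ of the conic of lines in the generic fibre of $\pi_i$. It vanishes if and only if $\pi_i$ has a rational section. By Springer's theorem a multisection of odd degree suffices, and integral Hodge classes of degree four on a quadric fibration over a surface are algebraic \cite[Corollaire 8.2]{CTV}. Hence, as in \cite{HPT},
\begin{equation}\label{eq:odd}
\alpha_i=0\iff z\cdot h_i^2\text{ is odd for some Hodge class }z\in H^4(V,\bZ).
\end{equation}
If $z_1,z_2$ are such classes for $i=1,2$, then one of $z_1$, $z_2$, $z_1+z_2$ is odd.

\section{K3 surfaces associated to a Verra fourfold}\label{sec:K3}

\subsection{Two neighbouring lattices}
That $\Lambda$ has index two in the primitive cohomology of $S_i$ is known from \cite{Las,vG}, and both embeddings are used in \cite{KKM}. We need to know which overlattice belongs to which surface, so we give a proof.

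\begin{lem}\label{lem:AJ}
The lattice $\Lambda_i=\Lambda+\bZ\varepsilon_i$ is Hodge isometric to $H_i^\perp\subset H^2(S_i,\bZ)$.
\end{lem}

\begin{proof}
Take $i=1$ and assume first that $C_1$ is smooth. The lines in the fibres of $\pi_1$ form a smooth $\bP^1$-fibration $f\colon Y\to S_1$. Let $r\colon I\to Y$ be the universal line. The natural map $g\colon I\to V$ has degree two. For $z\in H^4(V,\bZ)$ the class $r_*g^*z$ has degree $z\cdot h_1^2$ on the fibres of $f$. If this degree is zero, then $r_*g^*z=f^*\Phi(z)$ for a unique $\Phi(z)\in H^2(S_1,\bZ)$. The map $\Phi$ respects the Hodge structures, and $\Phi(h_1^2)=0$.

Let $z\in\Pi^\perp$. By Poincar\'e duality $zh_1=zh_2=0$ in $H^6(V,\bQ)$. The first equality gives $\Phi(z)\cdot H_1=0$. Put $\xi=g^*h_2$, $c=r_*\xi^2$ and $u=f^*\Phi(z)$. The class $\xi$ has degree one on the fibres of $r$, and $c$ has degree $h_1^2h_2^2=2$ on the fibres of $f$. Write $g^*z=\xi\, r^*u+r^*u'$. From $\xi\, g^*z=0$ we get $u'=-cu$. Hence
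\[
2\int_Vz^2=\int_I g^*z\cdot r^*u'=-\int_Ycu^2=-2\,\Phi(z)^2 .
\]
So $\Phi$ is an isometric embedding on $\Lambda\otimes\bQ$. If $e\in\Lambda^\vee$ represents $\varepsilon_1$, then $e+h_1^2/2$ is integral and orthogonal to $h_1^2$, so $\Phi(e)$ is integral. Thus $\Phi$ embeds $\Lambda_1$ in $H_1^\perp$. Both have rank $21$ and discriminant $2$, so the embedding is onto.

If $C_1$ is nodal, deform $V$ over a disc so that the nearby sextics are smooth. After a base change the double planes have a simultaneous resolution. The isometries $\Phi$ of the nearby fibres form a map of constant local systems. By continuity it also matches the periods of the central fibre.
\end{proof}

It follows that $\Lambda$ is even of signature $(2,19)$, with $\varepsilon_i^2\equiv0$ and $\lambda^2\equiv-\frac12$ modulo $2$. The only non-zero isotropic elements of $\sD(\Lambda)$ are $\varepsilon_1$ and $\varepsilon_2$. In the space $W=\bQ H\oplus(\Lambda\otimes\bQ)$, where $H$ is a Hodge class with $H^2=2$, define
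\[
L_0=\bZ H+\Lambda+\bZ(H/2+\lambda),\qquad L_i=L_0+\bZ\varepsilon_i\quad(i=1,2).
\]
By Lemma \ref{lem:AJ}, $(L_i,H)$ is Hodge isometric to $(H^2(S_i,\bZ),H_i)$. Moreover $\sD(L_0)=\{0,\varepsilon_1,\varepsilon_2,\varepsilon_1+\varepsilon_2\}$. Let $W=N\oplus T$ be the decomposition into algebraic and transcendental parts, and put
\[
N_i=N\cap L_i,\qquad T_i=T\cap L_i\qquad(i=0,1,2).
\]
For odd $p$ we have $L_{1,p}=L_{2,p}$ and $N_{1,p}=\bZ_pH\oplus A_p$.

Let $z\in H^4(V,\bZ)$ be a Hodge class with degrees $a,b,c$ on $h_1^2,h_1h_2,h_2^2$, and let $z_0\in\Lambda^\vee$ be its projection. Every Hodge class of $\Lambda^\vee$ arises in this way. Since $z$ pairs integrally with the glue vectors,
\begin{equation}\label{eq:z0}
z_0\equiv c\,\varepsilon_1+a\,\varepsilon_2+b\lambda \pmod\Lambda,\qquad n(z)=-2z_0^2\equiv2ac+b^2\pmod4 .
\end{equation}
In particular, $z$ is odd if and only if $n(z)\equiv2,3\pmod4$. In that case $\tau=2z_0\in A$ has $Q(\tau)=n(z)$, and
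\begin{equation}\label{eq:D}
\tfrac12(xH+y\tau)\in\varepsilon_1+\varepsilon_2+L_0\quad\text{whenever $y$ is odd and $x\equiv n(z)\!\!\pmod 2$.}
\end{equation}

\begin{lem}\label{lem:brauer}
The class $\alpha_i$ is trivial if and only if $T_i=T_0$.
\end{lem}

\begin{proof}
By \eqref{eq:odd} and \eqref{eq:z0}, $\alpha_i\neq0$ exactly when $\varepsilon_i$ pairs integrally with $N\cap\Lambda^\vee$. The vectors of $\Lambda\otimes\bQ$ with this property form the group $\Lambda+T$. So the condition says that $\varepsilon_i$ has a representative in $T$, that is, $T_i\ne T_0$.
\end{proof}

\begin{lem}\label{lem:reflection}
Let $D/2\in\varepsilon_1+\varepsilon_2+L_0$. Then $q(D)\equiv2\pmod4$, and $s_D$ exchanges $L_1\otimes\bZ_2$ and $L_2\otimes\bZ_2$. If $q(D)=\pm2$, it exchanges $L_1$ and $L_2$.

In particular, $S_1\cong S_2$ whenever $x^2-n(z)y^2=\pm2$ has an integer solution for some odd class $z$.
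\end{lem}

\begin{proof}
The square of $D/2$ is odd, so $u=q(D)/2$ is odd. We have $s_D(v)=v-u^{-1}(v\cdot D)\,D/2$. The number $v\cdot D$ is even on $L_0$ and odd on the cosets $\varepsilon_1$ and $\varepsilon_2$. Once $u$ is inverted, $s_D$ therefore preserves $L_0$ and exchanges these two cosets.

A solution of the last equation has $y$ odd and $x\equiv n(z)\pmod 2$. By \eqref{eq:D}, the reflection in $xH+y\tau$ is then a Hodge isometry $L_1\to L_2$.
\end{proof}

The proof of \cite[Theorem 3.5]{KKM} shows that one particular extension of the isometry $T_1\cong T_2$, which fixes the polarization, is not integral. But the extension is not unique. The reflections of Lemma \ref{lem:reflection}, which move $H$, are missed there.

\subsection{Extending Hodge isometries}
Put $\Theta_p=\theta\bigl(O^\#(N_{1,p})\bigr)$. Such groups are tabulated in \cite{MM}. The presence of the vector $H$ allows a short description.

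\begin{lem}\label{lem:theta}
The group $\Theta_p$ is the subgroup of $\bZ_p^\times/\bZ_p^{\times2}$ generated by the units which $q$ represents on $N_{1,p}$. In particular, for $\rho\ge2$ and odd $p$, it is trivial if $p\mid m$ and is the full group otherwise. The group $\Theta_2$ is full if some intersection number on $N_1$ is odd.
\end{lem}

\begin{proof}
Put $K=N_{1,p}$, and let $R$ be the subgroup in the statement. If $v\in K$ and $q(v)$ is a unit, then $s_v\in O^\#(K)$. So $R\subset\Theta_p$. By (L2), $\Theta_p$ consists of units. An even unimodular plane represents all units. Such a plane exists in $K$ if $p$ is odd and $Q\not\equiv0\pmod p$, or if $p=2$ and some intersection number is odd. It remains to prove $\Theta_p\subset R$ when $R$ is not full. For $p=2$ all intersection numbers are then even.

Let $g\in O^\#(K)$, and let $e\in K$ with $q(e)$ a unit. Then $K=\bZ_pe\oplus e^\perp$. The vectors $v_\pm=(ge\pm e)/2$ lie in $K$, because $e/2\in K^\vee$. Since $q(v_+)+q(v_-)=q(e)$, one of the $q(v_\pm)$ is a unit, and the corresponding reflection sends $ge$ to $\mp e$. After changing $\theta(g)$ by an element of $R$, we may thus assume $ge=e$. We do this first with $e=H$ and then repeat it. We are left with $g\in O^\#(K')$, where $K'\subset H^\perp$ is an orthogonal summand on which $q$ takes no unit values.

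If $p$ is odd, the form on $K'$ is divisible by $p$. So $g\equiv1\pmod p$, and $\theta(g)=1$ by (L3).

Let $p=2$, and let $2B$ be a Gram matrix of $K'$. The diagonal of $B$ is even. If some entry of $B$ were odd, $q$ would represent twice any unit on $K'$, and the values $q(H+v)$ would make $R$ full. So $B=2B'$ with $B'$ integral. As $g\in O^\#(K')$, we can write $g=1+2XB$ with $X$ integral. Orthogonality of $g$ means $X+X^t=-2X^tBX$. Hence the diagonal of $X$ is even and $\tr(XB)=-4\tr(X^tB'XB')$. By (L3),
\[
\theta(g)=\det(1+XB)\equiv1-4\tr(X^tB'XB')+4\tr\bigl(\textstyle\bigwedge^2XB'\bigr)\pmod8 .
\]
So $\theta(g)\in\{1,5\}$, and we are done if $5\in R$.

Otherwise $R$ lies in $\{1,3\}$ or in $\{1,7\}$. Since $q(H+v)=1+2v^tB'v$, the values of $v^tB'v$ modulo $4$ lie in $\{0,1\}$ or in $\{0,3\}$. Split off a vector with odd value, if there is one. On its complement all values are divisible by $4$. So in a suitable basis $B'\equiv\operatorname{diag}(c,0,\dots,0)\pmod2$. The first trace above is then congruent to $cX_{11}^2$, which is even. The second is even because $B'$ has rank at most one modulo $2$. Thus $\theta(g)=1$.
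\end{proof}

By (L2), any isometry $\psi\colon T_1\to T_2$ extends for each $p$ to an isometry $\psi_p\colon L_{1,p}\to L_{2,p}$. We regard $\psi_p$ as an element of $O(W\otimes\bQ_p)$. It is unique up to $O^\#(N_{1,p})$, so the coset $\theta(\psi_p)\Theta_p$ depends only on $\psi$.

\begin{prop}\label{prop:extend}
Let $V$ be any Verra fourfold with $\rho\ge3$. An isometry $\psi\colon T_1\to T_2$ extends to an isometry $L_1\to L_2$ if and only if there is $\delta\in\{2,-2\}$ such that $\theta(\psi_p)\in\delta\,\Theta_p$ for all $p\mid2m$. The valuation of $\theta(\psi_2)$ is always odd.
\end{prop}

\begin{proof}
For odd $p$, (L2) shows that $\theta(\psi_p)$ is a unit. So for $p\nmid2m$ the condition holds automatically, by Lemma \ref{lem:theta}. For any $D$ as in Lemma \ref{lem:reflection}, the isometry $s_D\psi_2$ preserves $L_1\otimes\bZ_2$. So $\theta(\psi_2)$ has odd valuation. The spinor norm of a global extension must therefore be $\pm2$, which proves necessity.

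Conversely, suppose that $\delta$ exists, and write $\psi_p=g_p\oplus\psi$. Modifying $\psi_p$ by $O^\#(N_{1,p})$, we arrange $\theta(\psi_p)=\delta$ for all $p$. Using $s_H$, which has spinor norm $1$, we also arrange $\det g_p=1$. All the $g_p$ now have the same rational spinor norm $\delta\,\theta(\psi)$. By (L4) there is $\gamma\in SO(N)$ with this spinor norm. For almost all $p$ the map $\gamma\oplus\psi$ sends $L_{1,p}$ onto $L_{2,p}$, and there we take $g_p=\gamma$.

The groups $O^\#(N_{1,p})$ are open, and equal to $O(N_{1,p})$ for almost all $p$. By (L4) again, some $\gamma'\in SO(N)$ lies in $\gamma^{-1}g_p\,O^\#(N_{1,p})$ for every $p$. Then $\gamma\gamma'\oplus\psi$ maps $L_1$ onto $L_2$, since it does so at every prime.
\end{proof}

The next lemma is what allows us to dispense with generality assumptions.

\begin{lem}\label{lem:roots}
Let $\rho\geq2$ and $p\mid m$. Let $\zeta$ be a Hodge isometry of $T$ of finite order which preserves $T_{1,p}$. Then the order of $\zeta$ or of $-\zeta$ is a power of $p$.
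\end{lem}

\begin{proof}
Otherwise some power $\zeta'$ has order $4$, or odd prime order different from $p$. It is a root of unity in a field, so $\zeta'-\zeta'^{-1}$ is invertible on $T_{1,p}$. By (L1), both $22-\rho$ and the minimal number of generators of $\sD(T_{1,p})\cong\sD(A_p)$ are even. But the latter number is $\rho-1$, because $p\mid m$.
\end{proof}

\subsection{Trivial Brauer classes}
Assume now $\alpha_1=\alpha_2=0$, so that $T_1=T_2=T_0$. Fix an odd class $z$ with $n(z)=n$, and put $\tau=2z_0$. As $\tau\neq0$, we have $n>0$ and $\rho\ge2$.

\begin{lem}\label{lem:two}
If $Q$ is not two-valued, then $\Theta_2$ is full. If $Q$ is two-valued, then $N_1=N_2=\bZ H\oplus A$, and $\Theta_2$ equals $\{1,5\}$ for odd $n$ and $\{1,1-n\}$ for even $n$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:theta}. For odd $n$ we have $q(H+2\tau)\equiv5\pmod8$. For even $n$ we have $q(H+\tau)=1-n\equiv3\pmod4$. So $\Theta_2$ contains the stated subgroup of order two.

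Suppose $Q(v)$ is a third value. If $n$ is odd, then $q(v)$ or $q(H+v)$ is $3$ modulo $4$. If $n$ and $Q(v)$ are even, then $q(H+v)$ is a unit outside $\{1,1-n\}$. If $n$ is even and $Q(v)$ is odd, then $q(2H+v)/q(v)\equiv5\pmod8$. In each case $\Theta_2$ is full.

Now let $Q$ be two-valued, and suppose that $cH/2+v\in N_1$, with $v\in\Lambda^\vee$, does not lie in $\bZ H\oplus A$. Note that $2v\in A$. If $c$ is odd, then $v$ represents $\lambda$ or $\lambda+\varepsilon_1$, and $Q(2v)\equiv1\pmod4$ is a third value. If $c$ is even, then $v$ represents $\varepsilon_1$, so $\tau\cdot v$ is odd and $4\mid Q(2v)$. The two numbers $Q(\tau\pm2v)$ are then congruent to $n+2$ modulo $4$ and differ by $4$ modulo $8$. One of them is a third value. Hence $N_1=\bZ H\oplus A$, and likewise for $N_2$. Finally, all units of the form $x^2-Q(v)$ lie in the stated subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
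(1) Let $\rho=2$. Since $\tau/2\notin\Lambda$, the vector $\tau$ is an odd multiple of a generator $\tau_0$ of $A$. Then $\tau_0/2\equiv\tau/2\pmod\Lambda$ also comes from an odd class, so $A=\bZ\tau$ by the minimality of $n$. Thus $Q$ is two-valued, and $N_1=N_2=\bZ H\oplus\bZ\tau$. A solution of \eqref{eq:pell} gives $S_1\cong S_2$ by Lemma \ref{lem:reflection}.

Conversely, let $f\colon L_1\to L_2$ be a Hodge isometry. The group $\sD(T_1)\cong\bZ/2\times\bZ/2n$ is not doubled. By (L1), $T_1$ has no Hodge isometry of order $4$. After a change of sign, $f|_{T_1}$ therefore has odd order.

The isometries of $\sD(T_1)$ form a $2$-group. Indeed, they act by $\pm1$ on each odd primary part, which is cyclic. The $2$-part is either $\bZ/2\times\bZ/4$, or $(\bZ/2)^2$ with exactly one non-zero element of integral square. So $f|_{T_1}$ acts trivially on $\sD(T_1)$ and extends to $L_1$. We may thus assume $f|_{T_1}=\id$.

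Composing with $s_H$ if necessary, we may also assume $\det f|_N=-1$. As $\dim N=2$, this means that $f=s_D$ for a primitive vector $D=xH+y\tau$ of $N_1$. For odd $p$ this reflection preserves the unimodular lattice $L_{1,p}$, in which $D$ is primitive. So $p\nmid q(D)=x^2-ny^2$. Also $4\nmid q(D)$, because $n\equiv2,3\pmod4$ and $x,y$ are coprime. Finally $q(D)\ne\pm1$, because $f$ does not preserve $L_1$. Hence $q(D)=\pm2$.

(2) Let $\rho\geq3$. We first apply Proposition \ref{prop:extend} to $\psi=\id$. For odd $p$ take $\psi_p=\id$. If $p\mid m$, the condition at $p$ says that $\delta$ is a square modulo $p$. Since $p\mid n$, this is the solvability of $x^2-ny^2\equiv\delta\pmod p$.

If $Q$ is not two-valued, there is no condition at $2$. Suppose it is two-valued. We may take $\psi_2=s_{xH+y\tau}$ for any $x,y$ as in \eqref{eq:D}. So the corresponding numbers $x^2-ny^2$ lie in one coset of $\Theta_2$. Their square classes are determined by their residues modulo $16$. Two different residues occur: take $y=1$, and $x=0,2$ or $x=1,3$. As $|\Theta_2|=2$, they fill the coset. Any solution of $x^2-ny^2\equiv\delta\pmod{16}$ has the parities required in \eqref{eq:D}. So the condition at $2$ is the solvability of this congruence.

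Thus the identity extends if and only if one of the equations \eqref{eq:pell} is solvable modulo $\mu$. Assume that neither is. We must show that no other Hodge isometry of $T_1$ extends.

We claim that $T_1$ has no Hodge isometry of order $4$. For $m>1$ this is Lemma \ref{lem:roots}. If $m=1$, then $Q$ must be two-valued. Also $n$ is even, because every coset of $\{1,5\}$ among the units contains $1$ or $-1$. So $Q$ is even, and so are all products $v\cdot v'$ on $A$. Up to sign, $2v\cdot v'=Q(v+v')-Q(v-v')$, which is $0$ or $\pm n$ modulo $8$. It follows that $4\mid v\cdot v'$. The $2$-part of $\sD(\bZ H\oplus A)$ then has exactly one cyclic factor of order two, and the claim follows from (L1).

Every Hodge isometry of $T_1$ is therefore of the form $\pm g^2$ with $g\in O(T_1)$. Extend $g$ to $g_p\in O(L_{1,p})$. Then $\pm\psi_pg_p^2$ extends $\pm g^2$. Since $\theta(-\id_W)=-1$, its spinor norm is $\pm\theta(\psi_p)$, with a sign independent of $p$. So the condition of Proposition \ref{prop:extend} fails for $\pm g^2$ as well, and $S_1\not\cong S_2$.
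\end{proof}

\section{The families of Verra fourfolds}\label{sec:families}

There is only one even lattice of signature $(2,19)$ with discriminant group $(\bZ/2)^3$ \cite[Theorem 3.6.2]{N1}. We may therefore fix
\[
\Lambda=U(2)\oplus\langle-2\rangle\oplus U\oplus E_8(-1)^{2},
\]
with standard bases $e,f$ of $U(2)$, $l$ of $\langle-2\rangle$ and $e',f'$ of $U$, and with $\varepsilon_1=e/2$, $\varepsilon_2=f/2$, $\lambda=l/2$. A marking of $V$ is an isometry $\Lambda(V)\cong\Lambda$ respecting $\varepsilon_1$, and hence $\varepsilon_2$. Let $\Omega$ be the period domain of $\Lambda$. Let $\Omega^\circ\subset\Omega$ be the set of periods for which $\Lambda_1$ has no Hodge class of square $-2$, $-4$ or $-6$.

\begin{prop}\label{prop:exist}
Every point of $\Omega^\circ$ is the period of a marked Verra fourfold with $C_1$ smooth, and locally on $\Omega^\circ$ these fourfolds can be chosen in a family. Only finitely many Verra fourfolds have a given smooth sextic $C_1$.
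\end{prop}

\begin{proof}
A point $\sigma\in\Omega^\circ$ makes $(L_1,H)$ the cohomology of a polarized K3 surface $S$. As $H^\perp$ has no algebraic $(-2)$-class, $S$ is a double plane branched along a smooth sextic $C$. Let $\eta\in\Pic(C)$ have order two. We first show that $\eta$ gives a Verra fourfold. For a general sextic this is in \cite{vG}; the special resolutions below are studied in \cite{IOOV}.

\emph{Step 1: $H^0(\eta(1))=0$.} The square of a non-zero section would be the equation of a conic cutting an even divisor on $C$. It is not a double line, since $\eta$ is non-trivial. If it is smooth, its preimage in $S$ splits. If it is a pair of lines, then each line has even multiplicities away from the vertex, hence also at the vertex, and both preimages split. In either case we obtain a class $R$ with $R^2=-2$ and $R\cdot H=2$: a lift of the conic, or a sum of lifts of the two lines which meet. Then $R-H\in H^\perp$ has square $-4$, which is excluded.

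\emph{Step 2: the resolution.} By \cite[Theorem B]{B2}, the minimal resolution of $\eta$ on $\bP^2$ can be taken symmetric:
\[
0\to\bigoplus\sO(a_j-6)\to\bigoplus\sO(-a_j)\to\eta\to0 .
\]
Its determinant is an equation of $C$. By Step 1 and Serre duality $H^1(\eta(2))=0$, so $h^0(\eta(2))=3$. Thus all $a_j\ge2$, with equality exactly three times. Since $\sum(6-2a_j)=6$, the remaining $a_j$, say $k$ of them, equal $3$. By minimality the matrix is
\[
\begin{pmatrix}G&X^t\\X&0\end{pmatrix},
\]
where $G$ is a $3\times3$ matrix of quadrics and $X$ is a $k\times3$ matrix of linear forms.

At a point where $X$ has rank less than $k$, the determinant vanishes to order two. Such a point exists if $k\ge2$, or if $k=1$ and the entries of $X$ are dependent. So if $k>0$, we may assume $X=(x_0,x_1,x_2)$. The surface
\[
\Bigl\{\textstyle\sum x_jy_j=y^tG(x)y=0\Bigr\}\subset\bP^2\times\bP^2
\]
is then the double cover of the first plane branched along $C$, that is, $S$. The second plane gives a class $H'$ with $H'^2=2$ and $H\cdot H'=4$. So $H'-2H\in H^\perp$ has square $-6$, which is excluded.

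Hence $k=0$. The fourfold $V_\eta=\{w^2=y^tG(x)y\}$ is smooth because $C$ is. Conversely, for any Verra fourfold with smooth $C_1$, the cokernel of $G\colon\sO(-4)^3\to\sO(-2)^3$ is a line bundle $\eta$ of order two on $C_1$. The constant matrices $Z$ with $GZ$ symmetric inject into $\operatorname{Hom}(\eta^{-1},\eta)=\bC$. So $\eta$ determines $G$ up to congruence, which proves the last assertion. Since the resolution has constant shape and these $Z$ form a line, $G$ can locally be chosen to vary holomorphically with $(C,\eta)$.

\emph{Step 3: the period.} For each $\eta$, Lemma \ref{lem:AJ} realizes $\Lambda(V_\eta)$ as a sublattice of index two in $\Lambda_1=H^\perp$. By Step 2 and the Torelli theorem for $S$, the point $\sigma$ is the period of a marked Verra fourfold exactly when one of these sublattices is $\Lambda$. The sublattices are locally constant as $\sigma$ moves. So the set of periods is open and closed in $\Omega^\circ$.

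This set is not empty, because Steps 1 and 2 apply to a double plane of Picard rank one. It is stable under complex conjugation, so it meets both components of $\Omega$. Each component remains connected after a locally finite union of hyperplane sections is removed. Hence the set is all of $\Omega^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
(1) Write $n=2+b+4c$ with $b\in\{0,1\}$, and put
\[
\tau=e-f+bl+2(e'-cf').
\]
Then $\tau^2=-2n$ and $\tau/2\equiv\varepsilon_1+\varepsilon_2+b\lambda$. The vector $\tau$ is primitive in $\Lambda_1$ and in $\Lambda_2$. For a very general period in $\tau^\perp$, the Hodge classes of either lattice are the multiples of $\tau$. As $n\ge6$, this period lies in $\Omega^\circ$.

Proposition \ref{prop:exist} gives a family with $18$ moduli on which $\tau/2$ is the projection of an odd class. Its very general member has $\rho=2$ and invariant $n$. Both its sextics are smooth, since a node would give a Hodge class of square $-2$ in $\Lambda_i$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:reflection}.

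The equations \eqref{eq:pell} have no solution if $n$ has a prime factor $p\equiv5\pmod8$, and this holds on a set of density one. One of them has a solution with $y=1$ if $n=k^2\pm2$. These two cases cover all $n\le30$ except $19$ and $22$, for which $(x,y)=(13,3)$ and $(14,3)$ are solutions.

(2) The members of $\sF$ are those with $F(x,x)=b(x,x)^2$ for a symmetric bilinear form $b$. The surface $P=\{y=x,\ w=b(x,x)\}\cong\bP^2$ has degree one on each of $h_1^2,h_1h_2,h_2^2$. Its normal bundle has total Chern class
\[
(1+t)^3(1+2t)(1+4t)^{-1}=1+t+5t^2 .
\]
So $[P]$ is odd and $n([P])=10-2-1=7$. Since $3^2-7=2$, Lemma \ref{lem:reflection} gives $S_1\cong S_2$.

(3) For $\rho\ge12$, every isometry of transcendental lattices extends, by \cite[Theorem 1.14.4]{N1}. Let $2\le\rho\le11$, and take $\tau$ as in (1) with $n=10$. The space $\Lambda/5\Lambda$ has Witt index $10$, and $\tau$ is a non-zero isotropic vector in it. Choose $v_1=\tau,v_2,\dots,v_{\rho-1}\in\Lambda$ reducing to a basis of a totally isotropic subspace. Choose also $u_2,\dots,u_{\rho-1}\in\Lambda$ which together with $\tau$ form a basis of a negative definite subspace. After replacing $v_j$ by $v_j+5ku_j$ for $j\geq2$ and large $k$, the span of the $v_j$ is negative definite.

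The form is divisible by $5$ on the saturation of this span in $\Lambda_1$. A very general period orthogonal to the span therefore lies in $\Omega^\circ$. It gives a Verra fourfold with trivial Brauer classes, Picard rank $\rho$ and $5\mid m$. As $\pm2$ are not squares modulo $5$, Theorem \ref{thm:main} gives $S_1\not\cong S_2$.
\end{proof}

\textbf{An explicit isomorphism.} Here is a proof of (2) without Hodge theory. Let $\Sigma_i$ be the variety of lines in fibres of $\pi_i$ which meet $P$. As $P$ is a section, it meets each fibre in a smooth point. So $\Sigma_i$ has a single two-dimensional component, and it is birational to $S_i$.

A general line of this component of $\Sigma_1$ lies over $\{x_0\}\times\bP(E)$, where $E\subset\bC^3$ is a plane containing $x_0$. It is given by $w=b(x_0,y)+\omega(x_0,y)$ for a unique alternating form $\omega$ on $E$. We have $\omega\neq0$. Otherwise both lines through a general point of $P$ would lie in $\{w=b\}$. Then $F-b^2$ would vanish to order two along the diagonal, and $V$ would be singular at the points of $P$ where $b=0$.

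On $E\times E$ the form $F-(b+\omega)^2$ vanishes along the diagonal. Hence
\[
F-(b+\omega)^2=\omega\beta
\]
for a bilinear form $\beta$, and $\beta(x_0,\cdot)=0$. We have $\beta\neq0$, since otherwise we could move $x_0$ in $\bP(E)$ and $S_1$ would be uniruled. So there is a unique $y_0\in\bP(E)$ with $\beta(\cdot,y_0)=0$. The equation $w=b(x,y_0)+\omega(x,y_0)$ defines a line of $\Sigma_2$ over $\bP(E)\times\{y_0\}$. The same construction with the factors exchanged recovers the first line. Thus $S_1$ and $S_2$ are birational, and hence isomorphic.

\medskip
\textbf{Explicit non-isomorphic pairs.} Staglian\`o \cite[Theorem 1 and Section 5]{Sta} constructs, with computer assistance, unirational divisors of Verra fourfolds of marked discriminants $40$ and $60$, whose very general members have $\rho=2$. By \eqref{eq:z0} the marking classes are odd. Since $10$ and $15$ are squarefree, $n=10$ and $n=15$ respectively. So $S_1\not\cong S_2$ for these members, and these divisors can take the place of $\sF$.

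\section{Comparison with the twisted case}\label{sec:twisted}

If exactly one Brauer class is trivial, then $T_1$ and $T_2$ have different discriminants by Lemma \ref{lem:brauer}. This proves the first assertion of Theorem \ref{thm:twisted}.

From now on both classes are non-trivial. Then $T_0=T_1\cap T_2$ has index two in each $T_i$, and
\begin{equation}\label{eq:half}
u_1\cdot u_2\in\tfrac12+\bZ\qquad\text{for }u_i\in T_i\setminus T_0 .
\end{equation}
Both sextics are smooth, because the fibre over a node of one sextic contains a plane, which is a section of the other projection. Let $\psi\colon T_1\to T_2$ be a Hodge isometry.

\begin{lem}\label{lem:finite}
Suppose that $\psi$ has finite order $k$.
\begin{enumerate}
\item $\varphi(k)\ge4$.
\item If $k$ is a power of $2$, then $\sD(N_1)$ is doubled. Otherwise $H\cdot N_1=\bZ$.
\item $\rho\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
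(1) A group is not the union of two proper subgroups. So there is $u\in T_1$ with $u,\psi u\notin T_0$. If $\psi+\psi^{-1}$ were an integer $c$, then $u\cdot\psi u=c\,q(u)$ would contradict \eqref{eq:half}.

(2) Put $M_j=T_1\cap\psi T_1\cap\dots\cap\psi^jT_1$. The quotient $M_j/M_{j+1}$ embeds in $\psi^jT_1/\psi^jT_0$, so it has order at most two. Let $s\geq1$ be minimal with $M_s=M_{s+1}$. Then $M=M_s$ is stable under $\psi$.

Choose $v\in M_{s-1}\setminus M$ and put $t_j=\psi^{j+1-s}v$. For $0\le j<s$ we have $t_j\in M_j\setminus M_{j+1}$. Hence
\[
T_1=M+\langle t_0,\dots,t_{s-1}\rangle,\qquad T_2=M+\langle t_1,\dots,t_s\rangle .
\]
Every $t_j$ has order two in $\sD(M)$. The product $t_i\cdot t_j$ is integral for $|i-j|<s$. By \eqref{eq:half} it lies in $\frac12+\bZ$ for $|i-j|=s$. So $t_0,\dots,t_{2s-1}$ span a non-degenerate subgroup $\Gamma\cong(\bZ/2)^{2s}$ of $\sD(M)$, in which $T_1/M$ is isotropic of dimension $s$. We obtain an orthogonal decomposition
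\begin{equation}\label{eq:split}
\sD(M)\cong\Gamma\oplus\sD(T_1).
\end{equation}

If $k$ is a power of $2$, then (L1) applies to $\psi^{k/4}$ on $M$. By \eqref{eq:split}, $\sD(T_1)\cong\sD(N_1)$ is doubled.

Otherwise some power $\zeta$ of $\psi$ has odd prime order $p$. For $u\in M^\vee$ with $2u\in M$, the relation $1+\zeta+\dots+\zeta^{p-1}=0$ gives
\[
u^2=-\sum_{j=1}^{(p-1)/2}2u\cdot\zeta^ju\in\bZ .
\]
By \eqref{eq:split}, all elements of order two in $\sD(N_1)$ have integral square. So $H/2\notin N_1^\vee$.

(3) The number $\varphi(k)$ divides $22-\rho$, so $\rho$ is even. Suppose $\rho=2$, and write $N_1=\bZ H+\bZ v$ with $H\cdot v\in\{0,1\}$. If $H\cdot v=0$, then $\sD(N_1)$ is doubled by (2). So $v^2=-2$, contradicting the smoothness of $C_1$.

Thus $H\cdot v=1$, and $\sD(N_1)$ is cyclic of order $d\equiv1\pmod4$. The vector $H-2v\in H^\perp$ has square $-2d$. Hence $d>1$, and every prime factor $p$ of $d$ divides $m$. By Lemma \ref{lem:roots} there is only one such $p$, and after a change of sign $\psi$ has order $p^e$. An isometry of odd order acts trivially on the cyclic group $\sD(T_{1,p})$. The $p^e$-th cyclotomic polynomial takes the value $p$ at $1$, so $d=p$. Since $\varphi(p^e)\mid20$ and $p\equiv1\pmod 4$, we get $p^e\in\{5,25\}$.

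By \eqref{eq:split}, $\Gamma$ is now the whole $2$-part of $\sD(M)$. It is generated by $t_0$ over the field $\bZ[\psi]/2$, so $s=2$ or $s=10$. The number of its non-zero isotropic vectors is $(2^s-1)(2^{s-1}+1)$, which is not divisible by $5$. But $\psi$ permutes them without fixed points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Choose a basis of $T_1$ with all vectors but one in $\psi^{-1}T_0$. The matrix of $\psi$ then has one half-integral column, and its other columns are integral. So twice its characteristic polynomial lies in $\bZ[t]$. This polynomial equals $(f/c)^e$, where $f\in\bZ[t]$ is the primitive minimal polynomial of $\psi$ and $c>0$ is its leading coefficient. By Gauss's lemma $c^e\mid2$. All roots of $f$ lie on the unit circle. If $c=1$, then $\psi$ has finite order by Kronecker's theorem. Otherwise $c=2$ and $e=1$, which is case (b).

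Let $\psi$ have finite order $k$. By Lemma \ref{lem:finite} we may use Proposition \ref{prop:extend}.

Suppose that $k$ is a power of $2$. Then $m=1$ by Lemma \ref{lem:roots}. We claim that $5\in\Theta_2$. This is clear if some intersection number on $N_1$ is odd. Otherwise $N_1=\bZ H\oplus K$. Since $\sD(N_1)$ is doubled, the form $\frac12v\cdot v'$ on $K/2K$ has odd rank, so it is not alternating. Thus $q(v)$ is odd for some $v\in K$, and $q(2H+v)/q(v)\equiv5\pmod8$. This proves the claim. The condition at $2$ therefore holds for one sign of $\delta$, and $S_1\cong S_2$.

Suppose that $k$ is not a power of $2$. Then $\Theta_2$ is full, so $S_1\cong S_2$ if $m=1$. If $m>1$, Lemma \ref{lem:roots} shows that $m$ is a prime $p$ and that, after a change of sign, the order of $\psi$ is a power of $p$. Here $p\le19$, because $\varphi(k)\le18$. As $\psi$ is a square in $O(T_{1,p})$, we can choose $\psi_p$ to be a square. So $\psi$ extends if and only if $2$ or $-2$ is a square modulo $p$, that is, if and only if $p\ne5,13$. Every other Hodge isometry $T_1\to T_2$ differs from $\psi$ by a root of unity, so the same argument applies to it. This proves the criterion in (a).

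There are countably many pairs $(T,\psi)$ in $\Lambda\otimes\bQ$, and the period of $V$ lies in an eigenspace of $\psi$. In case (b) this eigenspace is a line. In case (a) its dimension is $(22-\rho)/\varphi(k)\le18/4$, so at most $4$. The period determines $C_1$, and hence determines $V$ up to finitely many choices by Proposition \ref{prop:exist}. This gives the bounds on the number of moduli. The following examples complete the proof.
\end{proof}

\textbf{Two three-dimensional families.} Let $\zeta$ act on $A_4\subset\bZ^5$ by cyclic permutation, and on $E_8$ as the sixth power of a Coxeter element. In both cases it has order $5$ and no non-zero fixed vector. Let $J$ be the group $A_4$ with the form $v\cdot(\zeta+\zeta^{-1})v'$. It is an even lattice of signature $(2,2)$ and determinant $5$. For $\ell\in\{5,23\}$ put
\[
M=J(\ell)\oplus A_4(-2)\oplus E_8(-1),\qquad t=\tfrac12(1,1,-1,-1,0)\in A_4(-2)^\vee .
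\]
Then $t^2=-2$ and $t\cdot\zeta t=-\frac12$.

The even lattice $T_1=M+\bZ t$ has signature $(2,14)$. The $p$-part of $\sD(T_1)$ needs at most two generators for $p\neq\ell$. The $\ell$-part needs $r$ generators, where $r=5$ for $\ell=5$ and $r=4$ for $\ell=23$. As $r<22-16$, the lattice $T_1$ embeds primitively in a K3 lattice $L_1$ \cite[Corollary 1.12.3]{N1}. Its complement $N_1$ has signature $(1,5)$. For $p\ne\ell$, the lattice $N_{1,p}$ has a unimodular summand of rank at least four.

Let $T'$ and $N'$ be the unimodular Jordan constituents of $T_{1,\ell}$ and $N_{1,\ell}$. The complement of $T'\oplus N'$ in $L_{1,\ell}$ has rank $2r$, and modulo $\ell$ it has a totally isotropic subspace of dimension $r$. Therefore
\[
(-1)^r\det T'\det N'=-1\quad\text{modulo squares.}
\]
For $\ell=5$ we have $T'=A_3(-2)\oplus E_8(-1)$, and we get $N'\cong\langle2\rangle$. For $\ell=23$ we have $T'=A_4(-2)\oplus E_8(-1)$, and we get $N'\cong\langle2\rangle\oplus\langle-10\rangle$.

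So $N_1$ represents $2$ at every prime. Being indefinite of rank at least four, it contains a vector $H$ with $H^2=2$ \cite[Chapter 9, Theorem 1.5]{Cas}. Consider the values of $-q$ on $H^\perp\cap N_1$. For $\ell=5$ they are divisible by $5$. For $\ell=23$ they have the form $5y^2$ modulo $23$, where $5$ is a non-residue while $1,2,3$ are residues. In both cases $H^\perp\cap N_1$ has no vector of square $-2$, $-4$ or $-6$.

Put $\Lambda_1=H^\perp\subset L_1$ and $\Lambda=\{v\in\Lambda_1: v\cdot\zeta t\in\bZ\}$. The group $\sD(\Lambda)$ has order $8$, and $t,\zeta t$ span a non-degenerate subgroup $(\bZ/2)^2$. So $\Lambda$ is the lattice of Section \ref{sec:families}, with $\varepsilon_1=t$ and $\varepsilon_2=\zeta t$.

Take an eigenspace of $\zeta$ in $M\otimes\bC$ of hermitian signature $(1,3)$. Its positive lines form a three-dimensional ball in $\Omega$. A very general point of the ball has $T=M\otimes\bQ$, so it lies in $\Omega^\circ$ and is the period of a Verra fourfold. For this fourfold $T_0=M$ and $T_2=M+\bZ\zeta t=\zeta T_1$. Both Brauer classes are non-trivial by Lemma \ref{lem:brauer}, and we are in case (a) with $\psi=\zeta$. For $\ell=23$ we have $m=1$, so $S_1\cong S_2$. For $\ell=5$ we have $m=5$, so the surfaces are $\bD$-equivalent but not isomorphic.

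\medskip
\textbf{The remaining case.} In case (b) the coefficients of the minimal polynomial are bounded, so the surfaces have complex multiplication by one of finitely many fields. For $\rho\geq3$, Proposition \ref{prop:extend} still decides whether they are isomorphic, by a local computation at the primes dividing $2m$. We have not reduced this to a congruence, we have no criterion beyond the Torelli theorem for $\rho=2$, and we have not determined which of these fields occur.

The argument of Kuznetsov and Shinder needs trivial Brauer classes, so the family with $\ell=5$ raises a further problem.

\begin{question}
Are the two K3 surfaces of a very general member of this family $\bL$-equivalent?
\end{question}

\end{document}
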